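# A short proof of the Gaussian–Weibull transition for the spherical SK model with deformed Wigner disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Li proved that the free energy of the spherical Sherrington–Kirkpatrick model with disorder $W+\lambda V$ has Gaussian fluctuations at high temperature and Weibull fluctuations at low temperature. They required the edge exponent $b$ of the law of $V$ to exceed $37/3$ and $11$, respectively. We give an elementary proof of both theorems for every $b>1$, and we include the critical temperature. The random matrix part of the proof is a single supermartingale estimate, obtained by adding one row at a time at a real spectral parameter. No local law, rigidity estimate, limit theorem for eigenvalues or steepest descent analysis is used.

## 1. Introduction

### The model and the theorem

Let $W$ be an $N\times N$ real symmetric matrix whose entries on and above the diagonal are independent and centred, with

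$$\mathbb E W_{ij}^2=1/N\quad(i\ne j),\qquad \sup_{N,i,j}\mathbb E|\sqrt N\,W_{ij}|^p<\infty\quad\text{for every }p\ge1 .$$

Let $V=\operatorname{diag}(v_1,\dots,v_N)$ be independent of $W$, with i.i.d. entries of law

$$\mu(dv)=Z^{-1}d(v)(1+v)^a(1-v)^b\,dv\quad\text{on }[-1,1],$$

where $d$ is continuous and positive. Throughout we assume

$$a>-1,\qquad b>1,\qquad \lambda>\lambda_+:=\Big(\int\frac{\mu(dv)}{(1-v)^2}\Big)^{1/2}.\tag{1}$$

The condition $b>1$ says exactly that $\lambda_+<\infty$. Put $J=W+\lambda V$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. The free energy is

$$F_N=\frac1N\log\int e^{\beta\langle\sigma,J\sigma\rangle}\,d\omega_N(\sigma),$$

where $\omega_N$ is the uniform probability measure on $\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$.

The constants in the theorem involve the free convolution $\mu_{fc}$ of the semicircle law with the law of $\lambda v_1$. This is a compactly supported probability measure. For $z$ in the upper half-plane $\mathbb C^+$, its Stieltjes transform $m_{fc}(z)=\int(x-z)^{-1}\mu_{fc}(dx)$ is the unique solution $m\in\mathbb C^+$ of Pastur's equation [P, Bi]:

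$$m=\int\frac{\mu(dv)}{\lambda v-z-m}.\tag{2}$$

Let $L_-$ and $L_+$ be the minimum and maximum of its support, and put

$$\beta_c=\frac12\int\frac{\mu_{fc}(dx)}{L_+-x}.$$

For $0<\beta\le\beta_c$, let $\hat\gamma\ge L_+$ solve $\int(\hat\gamma-x)^{-1}\mu_{fc}(dx)=2\beta$. For $\beta>\beta_c$, let $\hat\gamma=L_+$. Set

$$F(\beta)=\beta\hat\gamma-\frac12\int\log(\hat\gamma-x)\,\mu_{fc}(dx)-\frac12\log(2e\beta).$$

We write $O_P$ and $o_P$ for orders in probability, and $v_*=\max_i v_i$.

**Theorem 1.** *Assume (1).*

**(i)** *Let $0<\beta\le\beta_c$ and $\hat w=\hat\gamma-2\beta$. Then*

$$F_N-F(\beta)=-\frac1{2N}\sum_{i=1}^N\Big(\log(\hat w-\lambda v_i)-\mathbb E\log(\hat w-\lambda v_i)\Big)+O_P\Big(\frac{\log N}N\Big).$$

*Hence $2\sqrt N\,(F_N-F(\beta))$ converges in law to a centred Gaussian of variance $\operatorname{Var}\log(\hat w-\lambda v_1)$. For $\beta<\beta_c$ this variance equals*

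$$\begin{aligned}&\frac1{4\pi^2}\Big(\oint_{\mathcal C}(1+m_{fc}'(\xi))\,m_{fc}(\xi)\log(\hat\gamma-\xi)\,d\xi\Big)^2\\&\quad-\frac1{4\pi^2}\int\Big(\oint_{\mathcal C}\frac{(1+m_{fc}'(\xi))\log(\hat\gamma-\xi)}{\lambda v-\xi-m_{fc}(\xi)}\,d\xi\Big)^2\mu(dv),\end{aligned}\tag{3}$$

*where $\mathcal C$ is a simple counterclockwise contour around $[L_-,L_+]$ that avoids the cut $[\hat\gamma,\infty)$.*

**(ii)** *Let $\beta>\beta_c$. Then*

$$F_N-F(\beta)=-(\beta-\beta_c)\,\frac{\lambda^2-\lambda_+^2}{\lambda}\,(1-v_*)+o_P\big(N^{-1/(b+1)}\big).$$

*Hence, with $C_\mu=\big(\lambda/(\lambda^2-\lambda_+^2)\big)^{b+1}2^a d(1)/Z$, for all $x\le0$,*

$$\mathbb P\Big(N^{1/(b+1)}\,\frac{F_N-F(\beta)}{\beta-\beta_c}\le x\Big)\longrightarrow\exp\Big(-\frac{C_\mu(-x)^{b+1}}{b+1}\Big).$$

### Previous results

The two limit laws are the main theorems of Lee and Li [LL, Theorems 1 and 2]. They assume subexponential tails for $W$, $\lambda>\max(\lambda_+,\lambda_-)$, where $\lambda_-$ is the analogue of $\lambda_+$ at the lower edge, and:

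- for the Gaussian law, $\beta<\beta_c$, $a>1$ and $b>37/3$;
- for the Weibull law, $\beta>\beta_c$, $b>11$ and $1<a<(b^2-6b-7)/4$.

To my knowledge theirs is the only previous proof. It follows the steepest descent method of Baik and Lee [BL]. It takes from Lee and Schnelli [LS] an averaged local law and the Weibull limit of $\lambda_1$. It then develops an entrywise local law, eigenvalue rigidity and a central limit theorem for linear statistics.

### What is new

The main contribution is the proof, which neither uses nor reproves the local laws, the rigidity estimate or the general central limit theorem for linear statistics. It has two ingredients.

1. A change of variables on the sphere expresses $F_N$, up to an error $\log(4N^3)/N$, as the minimum of a convex function of one real variable (Lemma 2).
2. One supermartingale estimate evaluates this function and its derivative at a well-chosen point (Proposition 3). The same estimate serves at every temperature.

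The limit laws then follow from the classical ones for sums and maxima of i.i.d. variables. The Weibull limit of $\lambda_1$ comes out as a by-product.

The theorem is also stronger than that of [LL]. It covers all $b>1$, needs no condition at the lower edge, and includes $\beta=\beta_c$.

Besides textbook facts and the characterisation (2), we use only the following moment bound for quadratic forms ([Wh]; see also [BS, Lemma B.26]). If the vector $x$ has independent centred entries of variance one and $A$ is a deterministic matrix, then

$$\|x^TAx-\operatorname{tr}A\|_{L^p}\le C_p\|A\|_{\mathrm{HS}}\qquad(p\ge2),\tag{4}$$

where $C_p$ depends only on $p$ and $\max_i\mathbb E|x_i|^{2p}$.

### Sources of the ideas

Asymptotic forms of the variational formula in Lemma 2 are in [KTJ, GM, BL]. Controlling a spectral edge by a moving real barrier and a resolvent potential is an idea of Batson, Spielman and Srivastava [BSS]. It was applied to sample covariance matrices in [SV, CT], and recently to matrix concentration in [WLZ]. Our choice of shifts is a discrete analogue of the method of characteristics [P, vSW]. Expanding a log-determinant row by row as a martingale goes back to Girko [G].

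## 2. The spherical integral

In this section $J$ is any real symmetric matrix of size $N\ge2$, and $\beta>0$. For $z>\lambda_1$ put

$$\phi(z)=\beta z-\frac1{2N}\log\det(z-J)-\frac12\log(2e\beta),\qquad T(z)=\frac1N\operatorname{tr}(z-J)^{-1}.$$

Then $\phi'=\beta-T/2$. So $\phi$ is convex, and it attains its minimum at the point $\gamma>\lambda_1$ where $T(\gamma)=2\beta$.

**Lemma 2.** *We have $0\le\phi(\gamma)-F_N\le N^{-1}\log(4N^3)$. Moreover, for every $z>\lambda_1$,*

$$0\le\phi(z)-\phi(\gamma)\le\frac{(T(z)-2\beta)^2}{4\beta\,T(z)},\tag{5}$$

$$0\le\phi(z)-\phi(\gamma)\le\beta(z-\lambda_1)\qquad\text{if }T(z)\le2\beta.\tag{6}$$

*Proof.* We may take $J=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. Let $\theta$ be uniform on the unit sphere, and put $A=z-J$ and $Q=\theta^TA^{-1}\theta$. For continuous $f$, integrate $f(x/|x|)$ over the unit ball, substitute $x=A^{-1/2}x'$, and use polar coordinates. This gives

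$$\mathbb E f(\theta)=(\det A)^{-1/2}\,\mathbb E\Big[Q^{-N/2}f\big(A^{-1/2}\theta/\sqrt Q\big)\Big].$$

Take $f(\theta)=e^{N\beta(z-\theta^TA\theta)}$ and write $Y=2\beta/Q$. We obtain the exact identity

$$e^{N(F_N-\phi(z))}=\mathbb E\big[(Ye^{1-Y})^{N/2}\big].\tag{7}$$

Since $Ye^{1-Y}\le1$, this gives $F_N\le\phi(\gamma)$.

For the lower bound we average (7) over $z$. Write $z=\lambda_1+y/(2\beta)$, so that

$$\frac1Y=\sum_i\frac{\theta_i^2}{y+2\beta(\lambda_1-\lambda_i)} .$$

Thus $Y$ increases with $y$, the ratio $Y/y$ does not increase, and $y\le Y\le y/\theta_1^2$.

Some coordinate satisfies $\theta_i^2\ge1/N$, so by symmetry the event $\{\theta_1^2\ge1/N\}$ has probability at least $1/N$. On this event, $Y=1$ at some $y_0\in[1/N,1]$. For $y\in[y_0,y_0+N^{-2}]$ we then have $1\le Y\le1+1/N$, and so $(Ye^{1-Y})^{N/2}\ge e^{-1/2}>1/2$. Integrating (7) over $0<y<2$ and using $\phi(z)\ge\phi(\gamma)$ gives

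$$2e^{N(F_N-\phi(\gamma))}\ge\frac1{2N^3}.$$

This proves the first assertion.

By convexity, $\phi(z)-\phi(\gamma)\le(\beta-T(z)/2)(z-\gamma)$. If $T(z)\le2\beta$, then $\lambda_1<\gamma\le z$, and (6) follows. By Cauchy–Schwarz, $-T'\ge T^2$, that is, $(1/T)'\ge1$. Hence $|z-\gamma|\le|1/T(z)-1/(2\beta)|$, and (5) follows. ∎

## 3. Adding one row at a time

Let $X=\sqrt N\,W$. In this section, constants depend only on $\rho$ and on the moment bounds for $X$.

**Proposition 3.** *Let $h_1,\dots,h_N>0$ be deterministic, with $\sum_kh_k^2\le\rho<1$. Put*

$$t=\sum_kh_k,\qquad\varepsilon=\max_kh_k,\qquad M=tI+\operatorname{diag}(1/h_1,\dots,1/h_N)-X.$$

*For every $K\ge1$, with probability at least $1-C\varepsilon-C/K$,*

$$0<\lambda_{\min}(M)\le\frac2\varepsilon,\qquad|\operatorname{tr}M^{-1}-t|\le1,\qquad\Big|\log\det M+\sum_k\log h_k-\frac{t^2}2\Big|\le K .$$

The idea is to add $h_kI$ to the matrix when the $k$-th row is revealed. The new row increases the traces of powers of the inverse. The shift cancels this increase in conditional mean to first order, apart from the amount $h_k$ added to the first trace.

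*Proof.* Relabel the indices so that $h_N=\varepsilon$.

**Step 1: the recursion.** Let $t_k=\sum_{j\le k}h_j$, $x_k=(X_{ik})_{i<k}$ and $\mathcal F_k=\sigma(X_{ij}:i,j\le k)$. Define

$$M_k=t_kI+\operatorname{diag}(1/h_1,\dots,1/h_k)-(X_{ij})_{i,j\le k}
=\begin{pmatrix}M_{k-1}+h_kI&-x_k\\-x_k^T&t_k+1/h_k-X_{kk}\end{pmatrix},$$

so that $M_N=M$. Start from the empty matrix $G_0$ (empty matrices have trace $0$ and determinant $1$), and define recursively

$$R_k=(G_{k-1}^{-1}+h_kI)^{-1},\qquad\delta_k=X_{kk}+x_k^TR_kx_k-t_k,\qquad\tilde h_k=\frac{h_k}{\max(1-h_k\delta_k,\,1/2)},$$

$$G_k=\begin{pmatrix}R_k&0\\0&0\end{pmatrix}+\tilde h_k\,u_ku_k^T,\qquad u_k=\begin{pmatrix}R_kx_k\\1\end{pmatrix}.\tag{8}$$

Every $G_k$ is positive definite, and $R_k$ is $\mathcal F_{k-1}$-measurable.

Apart from the cutoff at $1/2$, (8) is the block inversion formula. Indeed, if $G_{k-1}=M_{k-1}^{-1}$, the Schur complement of the upper left block of $M_k$ is $1/h_k-\delta_k$. So, as long as $h_j\delta_j\le1/2$ for all $j\le k$,

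$$G_k=M_k^{-1},\qquad\frac{\det M_k}{\det M_{k-1}}=\det(I+h_kG_{k-1})\,\frac{1-h_k\delta_k}{h_k}.\tag{9}$$

**Step 2: the potential.** Put $\alpha_k=\big(1-\sum_{j\le k}h_j^2\big)^{-1}$. Then $\alpha_k\le(1-\rho)^{-1}$ and

$$\alpha_k-\alpha_{k-1}=h_k^2\alpha_k\alpha_{k-1}\ge h_k^2\alpha_{k-1}^2 .$$

Define

$$e_k=\operatorname{tr}G_k-t_k,\qquad f_k=\big(1+\operatorname{tr}G_k^2-\alpha_k\big)_+,\qquad\Phi_k=e_k^2+f_k^2+\operatorname{tr}G_k^3 .$$

Thus $\Phi_0=0$. We claim that

$$\mathbb E[\Phi_k\mid\mathcal F_{k-1}]\le\Phi_{k-1}+Ch_k^2(\Phi_{k-1}+\varepsilon)\qquad\text{on }\{\Phi_{k-1}\le1\}.\tag{10}$$

Condition on $\mathcal F_{k-1}$ and assume $\Phi_{k-1}\le1$. Write $G=G_{k-1}$, and drop the index $k$ from $h,\tilde h,R,x,u,\delta$. Put $\eta=(\Phi_{k-1}+\varepsilon)^{1/2}\le\sqrt2$. The matrices $R$ and $G$ commute, $0\le R\le G\le I$, and

$$|e_{k-1}|\le\eta,\quad f_{k-1}\le\eta,\quad h\le\eta^2,\quad\operatorname{tr}G^3\le\eta^2,\quad1+\operatorname{tr}G^2\le\alpha_{k-1}+\eta\le C.$$

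Write $U=\mathcal O(y)$ if the conditional $L^p$ norm of $U$ is at most $C_p\,y$ for every $p<\infty$. By Hölder's inequality, $\mathcal O(y)\,\mathcal O(y')=\mathcal O(yy')$.

*The shift.* The resolvent identity gives $G=R+hRG=R+hR^2+h^2R^2G$. In a common eigenbasis this shows $G^j\ge R^j+jhR^{j+1}$. Hence

$$\begin{aligned}\operatorname{tr}R+h\operatorname{tr}R^2&=\operatorname{tr}G+O(h^2\eta^2),\\ \operatorname{tr}R^j+jh\operatorname{tr}R^{j+1}&\le\operatorname{tr}G^j\qquad(j=2,3).\end{aligned}\tag{11}$$

*The new row.* Let $q_j=x^TR^jx$ and $\xi_j=q_j-\operatorname{tr}R^j$. Each $\xi_j$ has conditional mean zero. We have $\|R\|_{\mathrm{HS}}\le C$ and $\|R^2\|_{\mathrm{HS}}^2\le\operatorname{tr}R^3\le\eta^2$. For $j=3,4$ we have $\|R^j\|_{\mathrm{HS}}\le\operatorname{tr}R^j\le\eta^2$. So (4) gives

$$\xi_1=\mathcal O(1),\qquad\xi_2=\mathcal O(\eta),\qquad\xi_3,\ \xi_4,\ q_3,\ q_4=\mathcal O(\eta^2).$$

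Also $|u|^2=r+\xi_2$, where $r:=1+\operatorname{tr}R^2\le\alpha_{k-1}+\eta$.

The variable $\nu_k:=X_{kk}+\xi_1$ is $\mathcal O(1)$ and has conditional mean zero. Since $\operatorname{tr}R=\operatorname{tr}G-h\operatorname{tr}RG$,

$$\delta=\nu_k+e_{k-1}+O(h)=\mathcal O(1).\tag{12}$$

For all real $y$ we have $|1/\max(1-y,1/2)-1-y|\le2y^2$. Taking $y=h\delta$ gives

$$\tilde h=h+h^2\nu_k+\mathcal O(h^2\eta)=h+\mathcal O(h^2).$$

*The three traces.* By (8),

$$\begin{aligned}
\operatorname{tr}G_k&=\operatorname{tr}R+\tilde h|u|^2,\\
\operatorname{tr}G_k^2&=\operatorname{tr}R^2+2\tilde hq_3+\tilde h^2|u|^4,\\
\operatorname{tr}G_k^3&=\operatorname{tr}R^3+3\tilde hq_4+3\tilde h^2q_3|u|^2+\tilde h^3|u|^6 .
\end{aligned}$$

Insert the estimates for the new row, and then use (11):

$$\begin{aligned}
\operatorname{tr}G_k&=\operatorname{tr}G+h+h(\xi_2+hr\nu_k)+\mathcal O(h^2\eta),\\
\operatorname{tr}G_k^2&\le\operatorname{tr}G^2+h^2r^2+2h\xi_3+\mathcal O(h^2\eta),\\
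\operatorname{tr}G_k^3&\le\operatorname{tr}G^3+3h\xi_4+\mathcal O(h^2\eta^2).
\end{aligned}\tag{13}$$

Since $h^2r^2\le\alpha_k-\alpha_{k-1}+Ch^2\eta$, the first two lines give

$$e_k=e_{k-1}+h(\xi_2+hr\nu_k)+\mathcal O(h^2\eta),\qquad f_k\le\big|f_{k-1}+2h\xi_3+\mathcal O(h^2\eta)\big|.$$

In each of these two sums, the first term is $\mathcal F_{k-1}$-measurable and at most $\eta$ in absolute value. The second has conditional mean zero and is $\mathcal O(h\eta)$. Squaring and taking conditional expectations, we see that $e^2$ and $f^2$ each increase in mean by at most $Ch^2\eta^2$. By the last line of (13), so does $\operatorname{tr}G^3$. This proves (10).

**Step 3: stopping.** Let $\tau$ be the first $k\le N$ with $\Phi_k>1$, and $\tau=\infty$ if there is none. Iterating (10) gives

$$\mathbb P(\tau\le N)\le\mathbb E\,\Phi_{N\wedge\tau}\le\varepsilon\prod_k(1+Ch_k^2)\le C\varepsilon .$$

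By (12) and Markov's inequality for third moments,

$$\sum_k\mathbb P\big(\tau\ge k,\ |h_k\delta_k|>1/2\big)\le C\sum_kh_k^3\le C\varepsilon .$$

So the event $\mathcal E=\{\tau=\infty,\ |h_k\delta_k|\le1/2\text{ for all }k\}$ has probability at least $1-C\varepsilon$.

On $\mathcal E$, (9) shows that $M=G_N^{-1}$ is positive definite, and $|\operatorname{tr}M^{-1}-t|=|e_N|\le1$. Moreover $(M^{-1})_{NN}=\tilde h_N\ge\varepsilon/2$, so $\lambda_{\min}(M)\le2/\varepsilon$.

**Step 4: the determinant.** On $\mathcal E$, take logarithms in (9) and use Taylor's formula with $\operatorname{tr}G_{k-1}^2\le C$:

$$\begin{aligned}\log\frac{\det M_k}{\det M_{k-1}}+\log h_k&=h_k\operatorname{tr}G_{k-1}-h_k\delta_k+O\big(h_k^2(1+\delta_k^2)\big)\\&=h_kt_{k-1}-h_k\nu_k+O\big(h_k^2(1+\delta_k^2)\big).\end{aligned}$$

In the second line the two terms $h_ke_{k-1}$ have cancelled, by (12). Now sum over $k$. Since $\sum_kh_kt_{k-1}=\frac12\big(t^2-\sum_kh_k^2\big)$, on $\mathcal E$ we have

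$$\Big|\log\det M+\sum_k\log h_k-\frac{t^2}2\Big|\le\Big|\sum_kh_k\nu_k\mathbf 1_{\tau\ge k}\Big|+C\sum_kh_k^2(1+\delta_k^2)\mathbf 1_{\tau\ge k}.$$

The first sum on the right is a sum of martingale differences, with variance at most $C\sum_kh_k^2\le C$. The second has expectation at most $C$, by (12). Markov's inequality finishes the proof. ∎

## 4. The constants in terms of $\mu$

This section is deterministic. It only rewrites the constants of Theorem 1. For $w\ge\lambda$ put

$$g(w)=\int\frac{\mu(dv)}{w-\lambda v},\qquad s(w)=\int\frac{\mu(dv)}{(w-\lambda v)^2},\qquad\ell(w)=\int\log(w-\lambda v)\,\mu(dv),$$

$$H(w)=w+g(w),\qquad\psi(w)=\beta\big(w+g(w)\big)-\tfrac14g(w)^2-\tfrac12\ell(w)-\tfrac12\log(2e\beta).$$

By (1), $s(w)\le s(\lambda)=\lambda_+^2/\lambda^2<1$, so $H'=1-s>0$. The functions $g$ and $H$ extend analytically to $\mathbb C\setminus[-\lambda,\lambda]$. The next lemma is a standard subordination computation (compare [Bi, LS]), which we include for completeness.

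**Lemma 4.** *We have $L_+=H(\lambda)$ and $2\beta_c=g(\lambda)$. If $\beta>\beta_c$, then $F(\beta)=\psi(\lambda)$. If $\beta\le\beta_c$, then $\hat w\ge\lambda$, $g(\hat w)=2\beta$ and $F(\beta)=\psi(\hat w)$. If $\beta<\beta_c$, then (3) equals $\operatorname{Var}\log(\hat w-\lambda v_1)$.*

*Proof.* We use Stieltjes inversion in the following form: a measure has no mass on an open interval across which its Stieltjes transform continues analytically with real values.

Let $\Omega(z)=z+m_{fc}(z)$. We first show that

$$\Omega(z)\notin[-\lambda,\lambda]\qquad\text{for }z\in\mathbb C\setminus[L_-,L_+].\tag{14}$$

If $z$ is not real, neither is $\Omega(z)$. If $z$ is real, then $\Omega'(z)>1$, so $\Omega$ is locally invertible. By (2), $g=-m_{fc}\circ\Omega^{-1}$ in the upper half-plane near $\Omega(z)$. So $\Omega(z)$ lies outside the support $[-\lambda,\lambda]$ of the law of $\lambda v_1$.

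Next let $w>\lambda$. For $\zeta\in\mathbb C^+$ near $w$, both $H(\zeta)$ and $-g(\zeta)$ lie in $\mathbb C^+$, and $m=-g(\zeta)$ solves (2) at $z=H(\zeta)$. By uniqueness, $m_{fc}=-g\circ H^{-1}$ near $H(w)$. So $H(w)\notin\operatorname{supp}\mu_{fc}$ and $\Omega(H(w))=w$. This gives $L_+\le H(\lambda)$. If the inequality were strict, letting $w\downarrow\lambda$ would give $\Omega(H(\lambda))=\lambda$, contradicting (14). Hence $L_+=H(\lambda)$.

For $w>\lambda$ we now have

$$\int\frac{\mu_{fc}(dx)}{H(w)-x}=g(w),\qquad\int\log(H(w)-x)\,\mu_{fc}(dx)=\ell(w)+\tfrac12g(w)^2 .$$

The second identity holds because both sides have derivative $g(1+g')$ and their difference vanishes at infinity. Both identities extend to $w=\lambda$ by monotone convergence. They give all the assertions except the last.

For the variance, fix $v\in[-1,1]$. By (14), $k(\xi)=\Omega'(\xi)/(\Omega(\xi)-\lambda v)$ is analytic off $[L_-,L_+]$, and $k(\xi)=1/\xi+O(\xi^{-2})$ at infinity. For $y\ge\hat\gamma$ put

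$$I(y)=\frac1{2\pi i}\oint_{\mathcal C}k(\xi)\log(y-\xi)\,d\xi .$$

Cauchy's formula for the exterior of $\mathcal C$ gives $I'(y)=k(y)$. Also $I(y)-\log y\to0$ as $y\to\infty$. Hence $I(y)=\log(\Omega(y)-\lambda v)$.

Since $\Omega(\hat\gamma)=\hat w$, the second contour integral in (3) equals $-2\pi i\log(\hat w-\lambda v)$. By (2), the first is the $\mu$-average of the second. So (3) is the stated variance. ∎

## 5. Proof of Theorem 1

For $w>\lambda v_*$, define $g_N,s_N,\ell_N,\psi_N$ by the formulas for $g,s,\ell,\psi$, with $\mu$ replaced by the empirical measure of $v_1,\dots,v_N$. Since $g_N'=-s_N$ and $\ell_N'=g_N$,

$$\psi_N'=(\beta-g_N/2)(1-s_N).\tag{15}$$

### Facts about i.i.d. variables

For fixed $w\ge\lambda$, both $(w-\lambda v_1)^{-1}$ and $\log(w-\lambda v_1)$ are square integrable. So

$$g_N(w)-g(w)=O_P(N^{-1/2}),\quad\ell_N(w)-\ell(w)=O_P(N^{-1/2}),\quad s_N(w)-s(w)=o_P(1).\tag{16}$$

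Put $\Delta_N=N^{-1/(b+1)}$ and $c_0=2^ad(1)/Z$. As $y\downarrow0$, $\mu([1-y,1])\sim c_0y^{b+1}/(b+1)$. Therefore

$$\mathbb P(1-v_*\ge x\Delta_N)\longrightarrow\exp\Big(-\frac{c_0x^{b+1}}{b+1}\Big)\qquad(x\ge0).\tag{17}$$

In particular $(1-v_*)/\Delta_N$ converges in law to a positive finite variable. Also $\Delta_N\gg N^{-1/2}$, because $b>1$.

### Applying Proposition 3

Suppose that $w$ depends only on $N$ and $V$, and that in probability

$$\sqrt N\,(w-\lambda v_*)\to\infty,\qquad s_N(w)\to\text{a constant less than }1.\tag{18}$$

Put $z=w+g_N(w)$. Condition on $V$ and take $h_k=N^{-1/2}(w-\lambda v_k)^{-1}$. Then

$$\sum_kh_k^2=s_N(w),\qquad t=\sqrt N\,g_N(w),\qquad1/\varepsilon=\sqrt N\,(w-\lambda v_*),\qquad M=\sqrt N\,(z-J).$$

So Proposition 3 gives, with probability tending to one,

$$0<z-\lambda_1\le2(w-\lambda v_*).\tag{19}$$

Its determinant bound reads $N^{-1}\log\det(z-J)=\ell_N(w)+\frac12g_N(w)^2+O_P(N^{-1})$. Together with the trace bound, this gives

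$$T(z)=g_N(w)+O_P(N^{-1/2}),\qquad\phi(z)=\psi_N(w)+O_P(N^{-1}).\tag{20}$$

It remains to choose $w$.

### Part (i): $\beta\le\beta_c$

Take $w=\hat w$. Since $\hat w-\lambda v_*\ge\lambda(1-v_*)$, condition (18) follows from (16) and (17).

We have $g(\hat w)=2\beta$. So by (16) and (20), both $g_N(\hat w)$ and $T(z)$ equal $2\beta+O_P(N^{-1/2})$. Lemma 2, with the bound (5), now gives

$$F_N=\psi_N(\hat w)+O_P(N^{-1}\log N).$$

Completing the square in the definition of $\psi_N$,

$$\psi_N(\hat w)-\psi(\hat w)=-\tfrac12\big(\ell_N(\hat w)-\ell(\hat w)\big)-\tfrac14\big(g_N(\hat w)-2\beta\big)^2 .$$

The last term is $O_P(N^{-1})$, and $\psi(\hat w)=F(\beta)$. This is the expansion in (i). The classical central limit theorem gives the Gaussian limit, and Lemma 4 identifies its variance with (3).

### Part (ii): $\beta>\beta_c$

Fix $c$ with $1/(b+1)<c<1/2$, and take

$$w=\lambda v_*+N^{-c}.$$

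By (17), $w<\lambda$ with probability tending to one. We work on this event.

We first estimate $s_N(w)$. The expected number of indices with $1-v_i\le\Delta_N\log N$ is $O((\log N)^{b+1})$. Each contributes at most $N^{2c-1}$ to $s_N(w)$, so together they contribute $o_P(1)$. For every other index,

$$\frac{w-\lambda v_i}{\lambda-\lambda v_i}\ge1-\frac{1-v_*}{\Delta_N\log N}=1-o_P(1),$$

and this bound does not depend on $i$. Hence $s_N(w)\le(1+o_P(1))\,s_N(\lambda)+o_P(1)$. Since $s_N$ is decreasing and $g_N'=-s_N$, it follows from (16) that

$$s_N=\lambda_+^2/\lambda^2+o_P(1),\qquad g_N=2\beta_c+o_P(1),\qquad\text{uniformly on }[w,\lambda].\tag{21}$$

In particular (18) holds. By (19), (20) and (21), with probability tending to one, $0<z-\lambda_1\le2N^{-c}$ and $T(z)<2\beta$. Lemma 2, with the bound (6), now gives

$$F_N=\psi_N(w)+O_P(N^{-c}).$$

By (15), (21) and the mean value theorem,

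$$\psi_N(w)=\psi_N(\lambda)-\Big[(\beta-\beta_c)\Big(1-\frac{\lambda_+^2}{\lambda^2}\Big)+o_P(1)\Big](\lambda-w).$$

Here $\psi_N(\lambda)=F(\beta)+O_P(N^{-1/2})$, by (16) and Lemma 4. Also $\lambda-w=\lambda(1-v_*)-N^{-c}=O_P(\Delta_N)$. Since $N^{-1/2}\ll N^{-c}\ll\Delta_N$, this is the expansion in (ii). The Weibull limit, with the stated constant $C_\mu$, follows from (17). ∎

**Remark.** With $w$ as in part (ii), (19) gives $\lambda_1=w+g_N(w)+O_P(N^{-c})$. Expanding at $\lambda$ with (16) and (21) yields

$$\lambda_1=L_+-\frac{\lambda^2-\lambda_+^2}{\lambda}\,(1-v_*)+o_P\big(N^{-1/(b+1)}\big).$$

This recovers, for real symmetric $W$, the Weibull limit of the largest eigenvalue due to Lee and Schnelli [LS].
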